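# Free Carrier Mobility from the Field Effect in Organic Single Crystals with Arbitrary Trap Spectra

Claude

*Autonomous unpublished manuscript*

We derive an exact relation between the transfer curve of a field effect transistor (FET), its activation energy, and the conductivity prefactor of the untrapped carriers. It holds in the multiple trapping model for an arbitrary trap spectrum, and it yields the free carrier mobility $\mu$ once the band density of states is specified. The results are 1) a closed formula for the prefactor, with a two-sided error bar built only from measured quantities, and 2) the best possible lower limit on $\mu$ from the effective mobility, threshold voltage and activation energy. For published tetracene and pentacene crystal FETs this limit is 0.67 and 2.0 cm$^2$/Vs, in place of the reported 100 and 75 cm$^2$/Vs.

PACS: 72.80.Le, 72.20.Jv, 85.30.Tv

Much of the charge that a gate induces in an organic semiconductor sits in traps. The effective mobility $\mu_{eff}$ of a FET therefore reflects the defects of a particular sample, while the properties of the molecule enter through the mobility $\mu$ of the free carriers. Temperature dependent measurements are the usual way to separate the two. However, the Fermi level itself moves with temperature. This statistical shift [1] depends on the trap spectrum, and recovering that spectrum from transport data is an ill-posed deconvolution. Here we show that the shift can be found stably from the transfer curve without recovering the spectrum.

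The polyacenes illustrate the size of the problem. Butko, Chi and Ramirez [2] argued that the free fraction of the holes is at most about $\exp(-E_a/k_BT)$, where $E_a$ is the activation energy. They inferred $\mu\sim100$ cm$^2$/Vs for tetracene, close to the 75 cm$^2$/Vs found in the same way for pentacene [3]. So et al. [4] later corrected for the shift iteratively, using an exponential fit to the band tail. Other analyses fit a parametrized spectrum [5]. The closest in spirit to the present work is the method of Horowitz et al. [6], who adjust the prefactor until the spectra deduced at different temperatures coincide, with the Fermi function replaced by a step. Kalb and Batlogg [7] applied the standard methods to one set of pentacene data and obtained free carrier mobilities of 0.2, 0.3, 0.7 and 17 cm$^2$/Vs. To our knowledge, no existing method has a proven error bound. The present work supplies one. It is analytical and contains no new measurements or simulations.

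We use the multiple trapping model. Let $q$ be the elementary charge, $\beta=1/k_BT$, and $y$ the hole chemical potential in units of $k_BT$. A trap of depth $\varepsilon$ has occupation $F(x)=1/(1+e^{-x})$, where $x=y+\beta\varepsilon$. The spin factor is taken to be common to band and trap states and is absorbed in $y$. Current is carried by nondegenerate free holes with sheet density $p=N(T)e^y$. The sheet conductance $\sigma$ and the gate voltage $V$, counted positive in accumulation, are

$$\sigma=\sigma_0(T)e^y,\qquad \sigma_0=q\mu N, \tag{1}$$

$$V=V_0+A(T)e^y+\int[F(y+\beta\varepsilon)-\theta(\varepsilon)]\,dG(\varepsilon). \tag{2}$$

Here $\theta$ is the unit step and $V_0$ is a constant. $G$ is any nonzero, positive, temperature independent measure with $\int e^{-\beta'|\varepsilon|}dG<\infty$ for some $\beta'<\beta$. The functions $\sigma_0>0$ and $A\ge0$ are differentiable and otherwise arbitrary.

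For a thin channel with trap spectrum $G_t$ and gate capacitance $C$ per unit area, $dG=(q/C)\,dG_t+d\varepsilon/q$. The last term reproduces the surface potential $y/q\beta$ exactly. The term $Ae^y$ contains the free holes and any shallow states that remain far from saturation. These may depend on temperature in any way, as thermally induced band tails do. Thick crystals with band bending are reduced to Eqs. (1) and (2) below.

Two quantities are measured along the transfer curve, the swing and the activation energy:

$$w=\left(\frac{\partial V}{\partial\ln\sigma}\right)_T,\qquad E_a=-\left(\frac{\partial\ln\sigma}{\partial\beta}\right)_V .$$

Differences of $y$ are also known, since at fixed $T$ they equal differences of $\ln\sigma$. We seek the Arrhenius intercept $\sigma_*$ of $\sigma_0(T)$, defined by

$$\ln\sigma_*=\ln\sigma_0-\frac{d\ln\sigma_0}{d\ln\beta},\qquad\text{so that}\qquad \mu=\frac{e^\gamma\sigma_*}{qN_*}. \tag{3}$$

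Here $\gamma=-d\ln\mu/d\ln T$ and $\ln N_*=\ln N-d\ln N/d\ln\beta$. The number $N_*$ is a property of the perfect crystal and must be supplied, as $N$ is in [4,6]. If $\mu$ follows a power law, then $\sigma_*/N_*\propto T^{-\gamma}$, so values of $\sigma_*$ at two temperatures also give $\gamma$.

No analysis of $V(\sigma,T)$ can tell more about $\sigma_0$ than $\sigma_*(T)$ does. Equation (3) fixes $\sigma_0(T)$ up to a factor $e^{\beta c}$ with constant $c$. That factor is unobservable: it is cancelled in Eqs. (1) and (2) by $y\to y-\beta c$, $\varepsilon\to\varepsilon+c$, $A\to Ae^{\beta c}$ and a change of $V_0$.

The main result is as follows. Suppose the curve has been measured for $\sigma_-\le\sigma\le\sigma_+$, and let $y_\pm$ and $w_\pm$ be the values at the two ends. From the data form

$$\varphi(y)=w(y)\,[\ln\sigma+\beta E_a]+\mathrm{P}\!\int_{y_-}^{y_+}K(y'-y)\,w(y')\,dy',\qquad K(t)=\frac{\operatorname{sgn}t}{e^{|t|}-1}, \tag{4}$$

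where P denotes the principal value. For any function $f$, let $\delta f$ combine its values at $\sigma$, $2\sigma$ and $\sigma/2$:

$$\delta f(y)=f(y)-\tfrac25\,[f(y+\ln2)+f(y-\ln2)].$$

*For every device obeying Eqs. (1) and (2), and at every point with $8\sigma_-\le\sigma\le\sigma_+/8$, one has $\delta w>0$ and*

$$-\frac{w_+}{\delta w}\left(\frac{\sigma}{\sigma_+}\right)^2\;\le\;\ln\sigma_*-\frac{\delta\varphi}{\delta w}\;\le\;\frac{w_-}{\delta w}\left(\frac{\sigma_-}{\sigma}\right)^2. \tag{5}$$

The number of traps, their energies, the threshold voltage and the capacitance do not appear. States outside the range swept by the gate are covered by the error bar.

The proof starts from the identity

$$xF'(x)=\int_0^\infty\frac{F'(x-t)-F'(x+t)}{e^t-1}\,dt. \tag{6}$$

In probability theory this expresses the self-decomposability of the logistic law [8]. To verify it, use the classical integrals

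$$h(k)\equiv\int F'(x)e^{ikx}dx=\frac{\pi k}{\sinh\pi k},\qquad 2\int_0^\infty\frac{\sin kt}{e^t-1}\,dt=\pi\coth\pi k-\frac1k. \tag{7}$$

Both sides of Eq. (6) are continuous and integrable. Both have Fourier transform $-ih'=ih\,(\pi\coth\pi k-1/k)$, so they are equal.

Next write $w=w_G+Ae^y$, where $w_G=\int F'(x)\,dG$, and let $\dot A=dA/d\ln\beta$. Differentiating Eq. (2) at fixed $V$ gives

$$w\,\frac{\partial y}{\partial\ln\beta}+\dot Ae^y+\int(x-y)F'(x)\,dG=0 .$$

Equations (1) and (3) give $\ln(\sigma/\sigma_*)+\beta E_a=y-\partial y/\partial\ln\beta$. Combining these relations and using Eq. (6), we obtain

$$
\begin{aligned}
w\,[\ln(\sigma/\sigma_*)+\beta E_a]&=\int xF'(x)\,dG+(Ay+\dot A)e^y\\
&=-\mathrm P\!\int_{-\infty}^{\infty}K(y'-y)\,w_G(y')\,dy'+(Ay+\dot A)e^y .
\end{aligned}\tag{8}
$$

The differentiation and the exchange of integrals are justified by the condition on $G$. Indeed, $F'(x)\le e^{-|x|}$ implies $w_G=O(e^{\beta'|y|/\beta})$, and $|F''|\le F'$ controls the integrand of Eq. (6) near $t=0$.

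When $A=0$, Eq. (8) is an exact sum rule:

$$\sigma_*=\sigma\exp(\beta E_a+\Delta),\qquad \Delta=\frac1{w(y)}\int_0^\infty\frac{w(y+t)-w(y-t)}{e^t-1}\,dt. \tag{9}$$

For slowly varying $w$ it reduces to the Sommerfeld form $\Delta\approx(\pi^2/3)\,d\ln w/dy$. The same ratio of Fermi integrals occurs in the thermopower, where corrections to the Mott formula have been studied in [9,10].

To pass to a finite range and general $A$, put $\rho_+=\sigma/\sigma_+$ and $\rho_-=\sigma_-/\sigma$. Integration in the variable $e^{y'}$ gives

$$\mathrm P\!\int_{y_-}^{y_+}K(y'-y)e^{y'}dy'=e^y\left[y_+-y+1-\rho_-+\ln\frac{1-\rho_+}{1-\rho_-}\right].$$

Insert this and Eq. (8) into Eq. (4). The terms $Aye^y$ cancel, as do the integrals of $w_G$ over the measured range. Expand $K$ in a geometric series in the two remaining integrals, and expand the logarithm in powers of $\rho_\pm$. For $y_-<y<y_+$ the result is

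$$w\ln\sigma_*-\varphi=\sum_{k\ge1}\left(c_ke^{ky}-d_ke^{-ky}\right). \tag{10}$$

Here $c_1$ and $d_1$ are constants whose values will not be needed, and for $k\ge2$

$$c_k=\int_{y_+}^\infty w\,e^{-ky'}dy',\qquad d_k=\int_{-\infty}^{y_-}w\,e^{ky'}dy' .$$

These unmeasured integrals are bounded by the end points of the data. Since $F'e^{-x}=(1-F)^2$ and $F'e^x=F^2$, the function $we^{-y}$ decreases and $we^y$ increases. Hence for $k\ge2$

$$0\le c_ke^{ky}\le\frac{w_+\rho_+^k}{k-1},\qquad 0\le d_ke^{-ky}\le\frac{w_-\rho_-^k}{k-1}.$$

Now $\delta e^{\pm ky}=-a_ke^{\pm ky}$, where $a_k=\frac25(2^k+2^{-k})-1$. We have $a_1=0$, which removes $c_1$ and $d_1$. Also $a_2=0.7$, and $0<a_k<\frac25\,2^k$ for $k\ge3$. For $\rho\le1/8$ it follows that

$$\sum_{k\ge2}\frac{a_k\rho^k}{k-1}\le\rho^2\left(0.7+\frac{1.6\rho}{1-2\rho}\right)\le\rho^2 .$$

Applying $\delta$ to Eq. (10) therefore gives $-w_+\rho_+^2\le\delta w\,\ln\sigma_*-\delta\varphi\le w_-\rho_-^2$. Finally,

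$$\delta F'(x)=\frac{56\cosh x+61}{10\,(1+\cosh x)(4\cosh x+5)^2}>0,$$

so $\delta w=\int\delta F'\,dG>0$. This proves Eq. (5).

The procedure is stable against experimental error. Suppose the measured functions are $\tilde w=w+\eta$ and $\tilde E_a=E_a+\xi$, and let $\tilde\varphi$ be formed from them. Let $\ell$ be the least squares coefficient in the fit $\delta\tilde\varphi\approx\ell\,\delta\tilde w$ on an interval $Y$ where Eq. (5) applies. Then

$$|\ell-\ln\sigma_*|\le\frac{\|w_+\rho_+^2+w_-\rho_-^2\|_Y+\frac95\left(\pi\|\eta\|+\|\Delta\,\eta\|+\beta\|\tilde w\xi\|\right)}{\|\delta\tilde w\|_Y}. \tag{11}$$

The norms are $L^2$ norms in $y$, over $Y$ or over the measured range, and $\Delta=\ln(\sigma_*/\sigma)-\beta E_a$.

To see this, note that the errors add $\Delta\,\eta-\beta\tilde w\xi-\mathrm P\!\int K\eta$ to the left side of Eq. (10). By Eq. (7), convolution with $K$ has norm $\sup_k|\pi\coth\pi k-1/k|=\pi$, while $\delta$ has norm at most $9/5$. The Cauchy–Schwarz inequality then gives Eq. (11). By contrast, recovering the trap spectrum multiplies noise of wave number $k$ by $\sinh(\pi k)/\pi k$, which is unbounded.

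As an example, take a pure exponential tail, $dG\propto e^{-\varepsilon/E_0}d\varepsilon$, with $\alpha=k_BT/E_0<1$ and $A=0$. Then $w\propto\sigma^\alpha$, and Eq. (9) gives $\Delta=1/\alpha-\pi\cot\pi\alpha$. Slopes $1/E_0$ of 13 and 29 eV$^{-1}$ were reported for organic crystals in [4]. At 300 K, neglecting $\Delta$ for such tails underestimates $\sigma_*$ by factors of about 3 and 90. At the center of a four decade range of $\sigma$, Eq. (5) confines $\sigma_*$ to within 0.3% and 4% for exact data, without any knowledge that the tail is exponential.

Band bending can be included exactly through the integral transformation of Grünewald et al. [11]. Consider a thick homogeneous crystal of permittivity $\kappa$, with no interface traps and negligible charge far from the surface. Its hole density is $\nu(y)=A_3(T)e^y+\int F\,dG_3$, where $G_3$ is finite and of bounded support, and its free hole density is $N_3e^y$. Let $Q$ be the charge per unit area beyond depth $z$. Then $dQ/dz=-q\nu$ and $dy/dz=-\beta qQ/\kappa$. Eliminating $z$, and taking $y$ at the surface, we find

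$$\Sigma\equiv\int_0^\sigma Q\,d\sigma'=\frac{\kappa\mu N_3}{\beta}\,e^y,\qquad \frac{Q^2}{2\kappa}=\frac{A_3}{\beta}\,e^y+\int F(y+\beta\varepsilon)\,G_3([\varepsilon,\infty))\,d\varepsilon. \tag{12}$$

These have the form of Eqs. (1) and (2). Equations (5), (9) and (11) therefore hold with $\Sigma$, $Q^2$ and $\kappa N_3/\beta$ in place of $\sigma$, $V$ and $qN$.

We now turn to tetracene and pentacene. Equation (5) needs complete curves with well resolved derivatives, and we have not applied it to the devices of [2,3]. The mobility estimates in those papers use the saturation current $I$ at one gate voltage. The reported quantities are its activation energy $E_I$, and the values $\mu_{eff}$ and $V_t$ given by the slope and intercept of $\sqrt I$ against $V$. We can determine exactly what lower limit these numbers imply.

Take a thin channel with a temperature independent spectrum $G_t$ containing $N_t$ traps per unit area. As in [2], the hole density at the source is $n=CV/q=p+\int F\,dG_t$. In the gradual channel approximation, the current per unit width-to-length ratio is $q^2\mu J/C$, where

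$$J=\int_0^np'\,dn'=\frac{p^2}2+p\int b(x)\,dG_t,\qquad b=\frac{\ln(1+a)}a-\frac1{1+a},\qquad a=e^x. \tag{13}$$

Here $x$ is evaluated at the source, and we used $e^x\propto p$ for each level. Put $r=\mu_{eff}/\mu$, $n_1=C(V-V_t)/q$ and $m=n/n_1>1$. Matching the value and slope of $I$ to the square law gives $p=rn_1$ and $J=pn_1/2$. Hence $\int b\,dG_t=(1-r)n_1/2$.

At fixed $p$ one has $\partial x/\partial\ln\beta=x+\ln(N_*/p)$, which for a given level is the same all along the channel. Therefore

$$\left(\frac{\partial J}{\partial\ln\beta}\right)_n=-\int_0^p\left(\frac{\partial n'}{\partial\ln\beta}\right)_{p'}dp'=-p\int b\left[x+\ln\frac{N_*}p\right]dG_t .$$

Let $\langle\cdot\rangle$ be the average with weight $b\,dG_t$, and let $u=F/b$. We have shown that

$$\beta E_I+\gamma=(1-r)\left[\langle x\rangle+\ln\frac{N_*}{rn_1}\right],\qquad\langle u\rangle=\frac{2(m-r)}{1-r}. \tag{14}$$

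The function

$$\frac1{u(x)}=\int_0^1\frac{1-t}{1+te^x}\,dt=\int_{-\infty}^0(1-e^\tau)e^\tau F(-x-\tau)\,d\tau$$

is decreasing. It is also log-concave, being a convolution of log-concave functions [12]. Thus $u$ is convex and increases from 2 to infinity. Define $x_1$ by $u(x_1)=2(m-r)/(1-r)$. Jensen's inequality gives $\langle x\rangle\le x_1$. In the other direction, $b\le e^x/2$ gives $\langle e^{-x}\rangle\le N_t/[(1-r)n_1]$, and Jensen's inequality gives $\langle x\rangle\ge-\ln\langle e^{-x}\rangle$. For every trap spectrum, then,

$$(1-r)\ln\frac{(1-r)N_*}{rN_t}\;\le\;\beta E_I+\gamma\;\le\;\Psi(r)\equiv(1-r)\left[x_1+\ln\frac{N_*}{rn_1}\right]. \tag{15}$$

A single level at $x=x_1$, with density $(n-p)/F(x_1)$, gives equality on the right. That side therefore cannot be improved.

The right inequality is a lower limit on $\mu$. Direct differentiation gives $u'=u(2+a-u)/(1+a)$. Jensen's inequality in the $t$ integral gives $u\le2+2a/3$. Together these imply $u'\ge(u-2)/3$, and hence $dx_1/dr\le3/(1-r)$. It follows that $\Psi'<3-\Psi/(1-r)$, so $\Psi$ decreases wherever it exceeds 3. For $\beta E_I+\gamma>3$ we conclude that $\mu\ge\mu_{eff}/r_0$, where $r_0$ is the unique root of $\Psi(r_0)=\beta E_I+\gamma$.

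The left inequality extends the single level formula of Hoesterey and Letson [13] to all spectra. For small $r$ it reads $\mu\lesssim(e^\gamma N_t/N_*)\,\mu_{eff}\,e^{\beta E_I}$. The expression used in [2,3] thus belongs to an upper limit, and carries a sample dependent factor.

For a rigid band, $\ln N_*$ is the entropy of one hole distributed over the band states. So $N_*$ cannot exceed the density of molecules in the conducting layer, $M\approx4.2\times10^{14}$ cm$^{-2}$. The table gives the limits that follow from $N_*\le M$ and $\gamma\ge0$ at 300 K and $V=50$ V. The capacitances of the two samples are taken from [4]. We treat the published straight-line fits as tangents and the currents as saturated, and we neglect contact resistance. Mobilities are in cm$^2$/Vs.

| Crystal | $\mu_{eff}$ | $V_t$ (V) | $E_I$ (eV) | $C$ (nF/cm$^2$) | $e^{x_1}$ | $r_0$ | Lower limit on $\mu$ | Estimate in [2,3] |
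|---|---|---|---|---|---|---|---|---|
| Tetracene | 0.15 | 15 | 0.167 | 4.29 | 2.0 | 0.223 | 0.67 | 100 |
| Pentacene | 0.30 | 5 | 0.143 | 6.20 | 0.42 | 0.150 | 2.0 | 75 |

The tetracene limit is reached by a narrow band ($N=M$) with constant $\mu=0.67$ cm$^2$/Vs and $1.7\times10^{12}$ cm$^{-2}$ traps of depth 0.215 eV. This model device reproduces all three reported numbers. Yet 16% of its holes are free, about a hundred times the ceiling proposed in [2].

Higher mobilities are not excluded, but establishing them requires further information. For instance, the free electron mass assumed in [4] corresponds to $N_*=2.9\times10^{13}$ cm$^{-2}$, and with $\gamma=2.5$ it raises the tetracene limit to about 25 cm$^2$/Vs. The similarity of the two earlier estimates is therefore not evidence that $\mu$ depends weakly on the number of benzene rings.

In conclusion, one transfer curve and its activation energy determine the free carrier conductivity prefactor for an arbitrary trap spectrum, with the explicit error bar of Eq. (5). The result covers thin channels and thick homogeneous crystals. It assumes equilibrium, independent traps whose saturable levels do not move with temperature, and no conduction between traps. It does not cover thick channels in which interface and bulk traps both matter. These assumptions can be tested on the same data, because the intervals obtained at different gate voltages must share a common point. Four-probe measurements on a series of polyacenes, analyzed in this way and combined with their band densities of states, would separate the effect of molecular size from that of crystal purity.

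[1] H. Overhof and P. Thomas, *Electronic Transport in Hydrogenated Amorphous Semiconductors* (Springer, 1989).

[2] V. Y. Butko, X. Chi, and A. P. Ramirez, "Molecular Size Dependence of the Field Effect in Organic Single Crystals," arXiv (July 2003); Solid State Commun. **128**, 431 (2003).

[3] V. Y. Butko, X. Chi, D. V. Lang, and A. P. Ramirez, Appl. Phys. Lett. **83**, 4773 (2003); cond-mat/0305402.

[4] W. So, D. V. Lang, V. Y. Butko, X. Chi, J. C. Lashley, and A. P. Ramirez, cond-mat/0608687.

[5] H. Xie, H. Alves, and A. F. Morpurgo, Phys. Rev. B **80**, 245305 (2009); arXiv:0907.2219.

[6] G. Horowitz, R. Hajlaoui, and P. Delannoy, J. Phys. III **5**, 355 (1995).

[7] W. L. Kalb and B. Batlogg, Phys. Rev. B **81**, 035327 (2010); arXiv:0912.4106.

[8] F. W. Steutel and K. van Harn, *Infinite Divisibility of Probability Distributions on the Real Line* (Dekker, 2004).

[9] A. M. Lunde and K. Flensberg, J. Phys.: Condens. Matter **17**, 3879 (2005); cond-mat/0506050.

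[10] T. Nakanishi and T. Kato, J. Phys. Soc. Jpn. **76**, 034715 (2007); cond-mat/0611538.

[11] M. Grünewald, P. Thomas, and D. Würtz, Phys. Status Solidi B **100**, K139 (1980).

[12] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[13] D. C. Hoesterey and G. M. Letson, J. Phys. Chem. Solids **24**, 1609 (1963).
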